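\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\IC{\mathbb{C}} \def\E{\mathbb{E}}
\def\X{\mathsf{X}} \def\Y{\mathsf{Y}} \def\G{\mathsf{G}} \def\J{\mathsf{J}}
\def\U{\mathsf{U}} \def\V{\mathsf{V}} \def\W{\mathsf{W}} \def\N{\mathsf{N}}
\def\x{\mathsf{x}} \def\y{\mathsf{y}} \def\s{\mathsf{s}} \def\rS{\mathsf{S}}
\def\sE{\mathcal{E}} \def\sS{\mathcal{S}} \def\sV{\mathcal{V}}
\def\sJ{\mathcal{J}} \def\sB{\mathcal{B}} \def\sO{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\def\herm{{\mathrm{H}}}
\allowdisplaybreaks

\begin{document}

\title{Order-Optimal Bounds on the Noncoherent Capacity Pre-log for the Interference Channel with Temporally Correlated Fading}
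\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $K\geq 3$ transmitter-receiver pairs that interfere through temporally correlated Rayleigh block fading, with block length $L$ and correlation rank $Q$, when no terminal knows the fading realizations. Let $\chi$ be the pre-log of the sum capacity and let $N=QK(K-1)-2K+1$. We prove that
\[
c\,L^{-1/N}\leq 1-2\chi/K\leq 9\,L^{-1/N}
\]
for almost all coloring matrices, with a universal constant $c>0$. We also prove that $\chi$ grows linearly in $K$ if and only if $L$ grows at least exponentially in $QK^2$. Generic correlation therefore lifts the pre-log from $1-1/L$, its value under constant block fading, to nearly $K/2$, but only for exponentially long blocks. Our converses apply to all codes. Earlier bounds on the channel diversity needed for interference alignment were confined to linear schemes and did not match the achievable rates for $K\geq4$. The main tool is an inverse theorem for differential entropy, which shows that a code that aligns interference well is close to a Gaussian input.
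\end{abstract}

\section{Introduction}

We investigate how much a wireless network gains from temporal correlation when its terminals know the statistics of the fading but not its realizations. We use the correlated block-fading model of \cite{LV}, in which the $L$ coefficients of a link within a block are obtained by coloring $Q$ independent Gaussian variables. The network is the single-antenna interference channel with $K$ users.

For point-to-point channels, the capacity pre-log under constant block fading was found in \cite{ZT}, and correlated fading with one transmit antenna was treated in \cite{LV,SIMO}. Koliander \emph{et al.}\ \cite{source,generic} discovered that a generic coloring can increase the multiple-antenna pre-log by a factor of about four. In networks, differences between the correlations of the links also allow interference to be aligned blindly \cite{Jafar}. This raises the question of how closely a generic coloring lets one approach the pre-log $K/2$ that Cadambe and Jafar \cite{CJ} obtained with full channel knowledge.

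The scheme of \cite{CJ} needs a number $L$ of distinct channel states, called the channel diversity, that is exponential in $K^2$. Whether this is unavoidable is a central question about interference alignment, and it has been studied for linear schemes. For $K=3$, their relative gap to $K/2$ has order $1/L$ \cite{BT}. For $K\geq4$, Li and \"Ozg\"ur \cite{LO} bounded it from below by a multiple of $\min\{L^{-1/4},2^{(K-2)(K-3)/4}L^{-1/2}\}$, whereas the achievable gap decays like $L^{-1/(K^2-3K+1)}$. These bounds do not extend to general codes on fixed known channels, where nonlinear codes reach $K/2$ even for $L=1$ \cite{real,SB}. At the other extreme, the pre-log collapses if the fading coefficients have bounded conditional densities given the transmitters' knowledge \cite{DJ}. Correlated fading with $Q<L$ lies between these cases.

In this paper, we determine the gap to $K/2$ up to a universal factor, for all $K\geq3$, $Q$, and $L$, for almost all (a.a.) colorings, and with no restriction on the codes. The relative gap has order $L^{-1/N}$, where
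\begin{equation}\label{eq:N}
N\triangleq QK(K-1)-2K+1 .
\end{equation}
We also show that any fixed positive pre-log per user requires $\log L$ to be at least proportional to $QK^2$.

Under constant block fading, the whole network has pre-log $1-1/L$. The gain from generic correlation thus approaches a factor of $K/2$ for long blocks, so that, unlike the point-to-point gain, it is unbounded. On the other hand, no coding technique removes the exponential cost in $L$.

The proof has two ingredients that may be useful elsewhere. The first is an inverse theorem: if adding a phase-rotated independent copy increases the entropy of a random vector only slightly, then the vector is close to a Gaussian in Ruzsa distance, with a multiplicative loss that does not depend on the dimension. Sumset inequalities entered the study of interference channels in \cite{EO}, and a stability result for small entropy deficits in fixed dimension appears in \cite{EGK}. We follow the descent strategy of the proof of Marton's conjecture \cite{GGMT}. That proof relies on torsion, which is absent here; we obtain the descent from Strassen's matrix multiplication \cite{Strassen} instead. The second ingredient is a pair of inequalities for Gaussian inputs, proved by degenerating a generic channel to a well-separated unitary one.

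Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states and discusses the results. The lower bound is proved in Section~\ref{sec:ach}. The upper bounds are proved in Sections~\ref{sec:prelim}--\ref{sec:small}, with two lemmas deferred to three appendices.

\emph{Notation}: We write $[1\!:\!K]=\{1,\dots,K\}$, and $\avg$ for the arithmetic mean over the indicated index. Random vectors are set in sans serif, and $h$ is differential entropy in nats. A \emph{Gaussian} is a zero-mean proper complex Gaussian vector with nonsingular covariance, and $\W$ has law $\mathcal{CN}(0,I)$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

\section{System Model}\label{sec:model}

Let $K\geq3$ and $1\leq Q\leq L$. During one block, receiver $r$ observes
\begin{equation}\label{eq:model}
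\y_r=\sqrt\rho\sum_{t=1}^K\diag(Z_{r,t}\s_{r,t})\,\x_t+\mathsf n_r\in\IC^L,\qquad r\in[1\!:\!K].
\end{equation}
The vectors $\s_{r,t}\sim\mathcal{CN}(0,I_Q)$ and $\mathsf n_r\sim\mathcal{CN}(0,I_L)$ are independent of each other, of the inputs, and across blocks. The matrices $Z_{r,t}\in\IC^{L\times Q}$ are fixed and known to all terminals. Together they form the \emph{coloring matrix} $Z\in\IC^{KL\times KQ}$. This is the channel of \cite{source} without cooperation between antennas. Transmitter $t$ encodes its own independent message, intended for receiver $t$, into $n$ blocks with expected total energy at most $nL$.

Let $C_{\Sigma}(\rho)$ be the sum capacity per channel use. The \emph{pre-log} $\chi$ stands for any limit point of $C_\Sigma(\rho)/\log\rho$ as $\rho\to\infty$. All our bounds hold for both the lower and the upper limit.

The number $N$ counts independent cycles of interfering links. Let $\sE\triangleq\{(r,t,q):r\neq t,\ q\in[1\!:\!Q]\}$, and regard $e=(r,t,q)$ as an edge between receiver $r$ and transmitter $t$. In a formula involving $e$, the letters $r$ and $t$ denote its endpoints. The $2K-1$ edges
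\begin{equation}\label{eq:tree}
(r,1,1)\ \text{for } r\geq2,\qquad (2,t,1)\ \text{for } t\geq3,\qquad (3,2,1),\qquad (1,3,1)
\end{equation}
form a spanning tree, and $N$ edges remain.

\begin{definition}\label{def:cycle}
Let $(H_e)_{e\in\sE}$ be invertible diagonal matrices. Define diagonal matrices $\Pi_t$ and $\Phi_r$ by $\Pi_1=I$ and by $H_e\Pi_t=\Phi_r$ for all tree edges. The \emph{cycle matrices} $T_1,\dots,T_N$ are the matrices $\Phi_r^{-1}H_e\Pi_t$ of the remaining edges.
\end{definition}

Conditioning on the tree edges shows that if a random tuple $(H_e)$ has a density, then so does $(T_j)$.

\section{Bounds on the Capacity Pre-log}\label{sec:main}

The main theorem combines three bounds. Put $a_k\triangleq\binom{N+k}{N}$.

\begin{pro}\label{pro:ach}
If $k\geq0$ and $2a_{k+1}\leq L$, then $\chi\geq K(a_k-Q)/L$ for a.a.\ $Z$.
\end{pro}

\begin{pro}\label{pro:gap}
For a.a.\ $Z$, we have $\chi\leq\frac K2\big(1-cL^{-1/N}\big)$.
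\end{pro}

\begin{pro}\label{pro:small}
For a.a.\ $Z$, we have $\chi\leq CK\big(\sqrt{(\log L)/N}+(\log K)^{-1/4}\big)$.
\end{pro}

\begin{IEEEproof}
See Sections~\ref{sec:ach}, \ref{sec:gap}, and \ref{sec:small}, respectively.
\end{IEEEproof}

\begin{theorem}\label{th:main}
There is a universal constant $c>0$ such that, for all $K\geq3$ and $1\leq Q\leq L$, and for all $Z$ outside a set of Lebesgue measure zero,
\begin{equation}\label{eq:main}
\frac K2\big(1-9L^{-1/N}\big)\leq\chi\leq\frac K2\big(1-cL^{-1/N}\big).
\end{equation}
Moreover, along any sequence of such channels with $K\to\infty$,
\begin{equation}\label{eq:threshold}
\liminf\frac{\chi}{K}>0\quad\Longleftrightarrow\quad\liminf\frac{\log L}{QK^2}>0 .
\end{equation}
\end{theorem}

\begin{IEEEproof}
The upper bound in \eqref{eq:main} is Proposition~\ref{pro:gap}. For the lower bound we may assume $L^{1/N}\geq9$, so that $2a_1\leq L$ and $Q\leq N\leq L^{1-1/N}$. Take the largest $k$ with $2a_{k+1}\leq L$. Since $N!\geq2(N/\mathrm e)^N$, we have $L<2a_{k+2}\leq(\mathrm e(N+k+2)/N)^N$. Hence
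\begin{equation}\label{eq:ratio}
\frac{2a_k}{L}>\frac{a_k}{a_{k+2}}=\Big(1-\frac N{N+k+1}\Big)\Big(1-\frac N{N+k+2}\Big),
\end{equation}
which is at least $1-\frac52N/(N+k+2)\geq1-7L^{-1/N}$. Proposition~\ref{pro:ach} now gives \eqref{eq:main}.

In \eqref{eq:threshold}, we have $N/(QK^2)\to1$, so the forward implication follows from Proposition~\ref{pro:small}. Conversely, let $\log L\geq\epsilon N$ with $\epsilon>0$ fixed. For large $K$ we can choose $k$ as above, and $2a_{k+2}>\mathrm e^{\epsilon N}$ keeps $k/N$ bounded away from zero. The same then holds for \eqref{eq:ratio}, while $Q/L\to0$. Proposition~\ref{pro:ach} completes the proof.
\end{IEEEproof}

\begin{remark}
For the pre-log $(1-\epsilon)K/2$, a block length of $(9/\epsilon)^N$ is sufficient and one of $(c/\epsilon)^N$ is necessary. The constant $c$ given by the proof is very small, and we do not determine the exact value of $\chi$.
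\end{remark}

\begin{remark}\label{rem:csir}
We prove Propositions~\ref{pro:gap} and \ref{pro:small} with the fading revealed to the receivers. Theorem~\ref{th:main} therefore holds in that setting as well.
\end{remark}

\begin{remark}
For $Q=1$ we have $N=K^2-3K+1$. A linear alignment scheme for the parallel channels $\diag(Z_{r,t})$ is unaffected by the scalars $\s_{r,t}$. By Remark~\ref{rem:csir}, the theorem thus also settles the complex-valued version of the problem of \cite{LO}.
\end{remark}

\begin{remark}
Constant block fading is the case in which every $Z_{r,t}$ is the all-ones vector. All receivers are then statistically equivalent, so one of them can decode every message. By \cite{ZT}, $\chi=1-1/L$, and a single active user attains this value.
\end{remark}

\section{Proof of Proposition \ref{pro:ach}}\label{sec:ach}

We apply the construction of \cite{CJ} to the coloring matrix in place of the fading. For $e=(r,t,q)$, let $H_e$ carry the $q$th column of $Z_{r,t}$ on its diagonal, and use Definition~\ref{def:cycle}. Let $M_k\in\IC^{L\times a_k}$ have as its columns the diagonals of all monomials of degree at most $k$ in $T_1,\dots,T_N$. Transmitter $t$ sends a fixed multiple of $\Pi_tM_k\mathsf u_t$, where $\mathsf u_t\sim\mathcal{CN}(0,I_{a_k})$. Each $H_e\Pi_t$ equals $\Phi_r$ or some $\Phi_rT_j$. Hence, whatever the fading, all interference at receiver $r$ lies in the column space of $\Phi_rM_{k+1}$.

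The receiver projects onto the orthogonal complement of this space and obtains $\y'=\sqrt\rho\,B(\s_{r,r})\mathsf u_r+\mathsf n'$, with $B$ linear. We claim that $B(\s_{r,r})$ is injective almost surely, for a.a.\ $Z$. Let $z$ be the first column of $Z_{r,r}$ and let $D=\Phi_r^{-1}\diag(z)\Pi_r$. If $Z$ has a density, so does $(T_1,\dots,T_N,D)$. The columns of $(DM_k\ \ M_{k+1})$ are the values of $a_k+a_{k+1}\leq L$ distinct monomials at $L$ points of $\IC^{N+1}$, so they are linearly independent for a.a.\ $Z$. Thus $B(s)$ is injective at the first unit vector, and therefore at a.a.\ $s$.

Finally,
\[
I(\mathsf u_r;\y')\geq I(\mathsf u_r;\y'\,|\,\s_{r,r})-I(\s_{r,r};\y'\,|\,\mathsf u_r).
\]
The first term is $\E\log\det(I+\rho B^\herm B)\geq(a_k-o(1))\log\rho$ by Fatou's lemma. The second is at most $Q\log\rho+O(1)$. Coding over blocks gives every user the pre-log $(a_k-Q)/L$.

\section{Preliminaries for the Upper Bounds}\label{sec:prelim}

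\subsection{Ruzsa distance and the inverse theorem}

All random vectors below have finite second moments. We call one \emph{regular} if its differential entropy is finite. For regular $\Y$, and with $\X',\Y'$ independent copies of $\X,\Y$, define
\[
\kappa(\X,\Y)\triangleq h(\Y'-\X')-h(\Y)=I(\X';\Y'-\X')\geq0 .
\]
If $\X$ is regular too, put $d(\X,\Y)\triangleq\kappa(\X,\Y)+\kappa(\Y,\X)$. These are the Ruzsa divergence and twice the Ruzsa distance \cite{Tao,MK}. They are unchanged when one invertible matrix is applied to both arguments, and $|h(\X)-h(\Y)|\leq d(\X,\Y)$. The following rules are of a standard kind.

\begin{lemma}\label{lem:rules}
Whenever the terms are defined, the following hold.

(a) $\kappa(B\X,\V)\leq\kappa(\X,\Y)+\kappa(B\Y,\V)$ for every matrix $B$. In particular, $d$ satisfies the triangle inequality, and
\begin{equation}\label{eq:transfer}
\kappa(A\Y,\Y)\leq\kappa(A\X,\X)+d(\X,\Y).
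\end{equation}

(b) For independent summands, $\kappa(\X,\Y_1+\Y_2)\leq\kappa(\X,\Y_1)$ and $\kappa(\X_1+\X_2,\Y)\leq\kappa(\X_1,\Y)+\kappa(\X_2,\Y)$.

(c) If $\Y_1,\Y_2$ are independent, then $\kappa((\X_1,\X_2),(\Y_1,\Y_2))\leq\kappa(\X_1,\Y_1)+\kappa(\X_2,\Y_2)$, with equality if $\X_1,\X_2$ are independent.

(d) If $\X_\omega$ has the law of $\X$ given $\Omega=\omega$, then $\E\,d(\X_\Omega,\Y)\leq d(\X,\Y)+I(\X;\Omega)$.

(e) $\kappa((A_1+\dots+A_q)\X,\X)\leq q\,\kappa(\X,\X)+\sum_i\kappa(A_i\X,\X)$.
\end{lemma}

\begin{IEEEproof}
For independent $\X,\Y,\V$, we have $\V-B\X=(\V-B\Y)+B(\Y-\X)$. Hence
\[
I(\X;\V-B\X)\leq I(\X;\Y-\X,\V-B\Y)\leq h(\Y-\X)+h(\V-B\Y)-h(\Y)-h(\V),
\]
which is (a). The first part of (b) is data processing. The second follows because $\kappa(\X_1+\X_2,\Y)=\kappa(\X_1,\Y)+\kappa(\X_2,\Y-\X_1)$. Part (c) is subadditivity of $h$, and (d) holds because conditioning reduces $h(\X'-\Y')$. For (e), apply (a) to the vector $(\X,\dots,\X)$ with $B=(A_1\cdots A_q)$ and with $q$ independent copies of $\X$ as $\Y$; then use (b) and (c).
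\end{IEEEproof}

For a regular $\X$ consisting of $n$ blocks of length $L$, let
\[
\delta(\X)\triangleq\sup_\Theta\kappa(\Theta\X,\X),
\]
where $\Theta$ ranges over the \emph{block rotations} $\diag(\lambda_1I_L,\dots,\lambda_nI_L)$, $|\lambda_i|=1$. For an integer $q\geq2$, every number of modulus at most $q$ is a sum of $q$ numbers of modulus one. Thus (e) gives
\begin{equation}\label{eq:scalars}
\kappa\big(\diag(\lambda_1I_L,\dots,\lambda_nI_L)\X,\X\big)\leq2q\,\delta(\X)\qquad\text{if all }|\lambda_i|\leq q .
\end{equation}

The inverse theorem reads as follows. It is essential that $C$ does not depend on $L$.

\begin{lemma}\label{lem:inverse}
Let $n=1$ or let $n$ be a multiple of $3$. For every regular $\X\in(\IC^L)^n$ there is a Gaussian $\G$ with independent blocks such that
\[
d(\X,\G)\leq C\,\delta(\X)+C_L\,n,
\]
where $C$ is universal and $C_L$ depends only on $L$.
\end{lemma}

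\begin{IEEEproof}
See Appendices A and B.
\end{IEEEproof}

\subsection{Inequalities for Gaussian inputs}

The next lemma says that Gaussian signals that are aligned on generic cross links cannot be separated from the interference by any direct link. For a diagonal matrix $D$, put $\langle D\rangle\triangleq2\sum_\ell\log(1+2|D_{\ell\ell}|)$. Let
\[
\beta\triangleq\frac1K\Big(1+6\sqrt{(K+\log L)/Q}\Big).
\]

\begin{lemma}\label{lem:gauss}
(i) There is a measurable function $c_1$, finite for a.a.\ tuples $T=(T_1,\dots,T_N)$ of diagonal $L\times L$ matrices, such that for every Gaussian $\G\in\IC^L$ and every diagonal $D$,
\[
\kappa(D\G,\G)\leq9L^{1/N}\avg_j\kappa(T_j\G,\G)+c_1(T)+\langle D\rangle .
\]

(ii) Let $\theta>0$ be rational. There is a measurable function $c_2$, finite for a.a.\ tuples $H=(H_e)_{e\in\sE}$ of diagonal $L\times L$ matrices, with the following property. For all $\rho\geq1$, all Gaussians $\V_1,\dots,\V_K$ with covariances at most $\rho I$, all Gaussians $\J_1,\dots,\J_K$ with covariances between $I$ and $\rho I$, and all diagonal $D_1,\dots,D_K$,
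\[
\avg_t\kappa(D_t\V_t,\J_t)\leq(\beta+\theta)L\log\rho+\frac1\theta\avg_e\kappa(H_e\V_t,\J_r)+c_2(H)+\avg_t\langle D_t\rangle .
\]
\end{lemma}

\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

\subsection{From codes to divergences}

Let $\rho\geq1$, and consider any code of $n$ blocks, padded so that $3$ divides $n$. From now on, $\x_t$, $\y_r$, and $\mathsf n_r$ comprise all blocks, and $H_{r,t}$ is the $nL\times nL$ diagonal fading matrix of link $(r,t)$. Entropies and divergences are evaluated for fixed fading, and $\E$ averages over the fading. The constants in $O(n)$ may depend on $K,Q,L,Z$, but not on $\rho$, $n$, or the code. We assume that no $Z_{r,t}$ has a zero row, so that every fading coefficient has an integrable log-modulus.

For $e\in\sE$, let $H_e$ be a copy of $H_{r,t}$, all copies being independent, and let $T_j$ be their cycle matrices. If $Z$ has a density, so does each block of $(H_e)$, because $Q$ independent copies of $\s_{r,t}$ are almost surely linearly independent. By Fubini's theorem, for a.a.\ $Z$ the functions $c_1$ and $c_2$ are almost surely finite on each block, under every labeling of the users. Fix such a $Z$. Then $c_1$ and $c_2$ are bounded on an event of probability at least $1/2$. We integrate Lemma~\ref{lem:gauss} over this event in each block, use $\kappa\geq0$, and sum over the blocks. For Gaussians with independent blocks as in that lemma, this gives
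\begin{align}
\kappa(D\G,\G)&\leq18L^{1/N}\avg_j\E\,\kappa(T_j\G,\G)+\langle D\rangle+O(n),\label{eq:G1}\\
\avg_t\E\,\kappa(H_{t,t}\V_t,\J_t)&\leq(\beta+\theta)nL\log\rho+\frac2\theta\avg_{r\neq t}\E\,\kappa(H_{r,t}\V_t,\J_r)+O(n).\label{eq:G2}
\end{align}

Let $\X_t\triangleq\sqrt\rho\,\x_t+\W_t$ with independent copies $\W_t$ of $\W$. These vectors are regular and independent. For nonempty $\sS\subseteq[1\!:\!K]$, let $\U_{r,\sS}\triangleq\sum_{t\in\sS}H_{r,t}\X_t$. The added noise and the power constraint give
\begin{equation}\label{eq:range}
-O(n)\leq\E\,h(\U_{r,\sS})\leq nL\log\rho+O(n).
\end{equation}
Since $-H_{r,t}$ has the law of $H_{r,t}$, signs in front of fading matrices do not affect the expectations below. Define
\[
b_r\triangleq\E\,\kappa(H_{r,r}\X_r,\U_{r,[1:K]\setminus\{r\}})=\E\,h(\U_{r,[1:K]})-\E\,h(\U_{r,[1:K]\setminus\{r\}}).
\]
By Lemma~\ref{lem:rules}(b), replacing an independent noise term $\N$ in a sum by $\N'$ changes the entropy by at most $d(\N,\N')$. The noise in $\U_{r,\sS}$ has expected distance $O(n)$ from $\W$. It follows that $I(\x_r;\y_r\,|\,\text{fading})=b_r+O(n)$. This information is at most $I(\x_r;\sqrt\rho H_{r,r}\x_r+\mathsf n_r\,|\,\text{fading})=h(\X_r)+O(n)$, so
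\begin{equation}\label{eq:bh}
b_r\leq h(\X_r)+O(n).
\end{equation}
By Fano's inequality, a bound $\sum_rb_r\leq\chi_0\,nL\log\rho+O(n)$ for all codes implies $\chi\leq\chi_0$.

\section{Proof of Proposition \ref{pro:gap}}\label{sec:gap}

We first show that a small gap forces alignment. By \eqref{eq:range} and \eqref{eq:bh}, there is a number $F=nL\log\rho+O(n)$ such that, for distinct $r,t,t'$,
\begin{equation}\label{eq:pair}
\E\,\kappa(H_{r,t'}\X_{t'},H_{r,t}\X_t)\leq\E\,h(\U_{r,[1:K]\setminus\{r\}})-\E\,h(H_{r,t}\X_t)\leq F-b_r-b_t .
\end{equation}
Put $\epsilon_t\triangleq F/2-b_t$ and $\Gamma\triangleq\sum_t\epsilon_t$, and label the users so that $\epsilon_1\leq\dots\leq\epsilon_K$. By \eqref{eq:pair}, $\epsilon_1+\epsilon_2\geq0$. The numbers $g_t\triangleq\epsilon_{\max\{t,3\}}$ therefore satisfy
\[
\epsilon_t\leq g_t,\qquad0\leq g_1=g_2=g_3\leq g_t,\qquad\textstyle\sum_tg_t\leq3\Gamma .
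\]

With a further independent copy $H'$ of the fading, let $\Y_1\triangleq H'_{1,2}\X_2$ and $\Y_r\triangleq H'_{r,1}\X_1$ for $r\geq2$. Give the edge $e$ the weight $w_e\triangleq d(H_e\X_t,\Y_r)$. For distinct $r,t,t'$ with $t'\leq3$, \eqref{eq:pair} yields $\E\,d(H_{r,t}\X_t,H_{r,t'}\X_{t'})\leq2(g_r+g_t)$. This bounds $\E w_e$ unless $t$ is the transmitter used in $\Y_r$. In that case we apply it twice, through some $t'\in[1\!:\!3]\setminus\{r,t\}$. Thus $\E w_e\leq4(g_r+g_t)$ for every edge.

For a tree edge, $d(\Pi_t\X_1,\X_t)=d(\Phi_r\X_1,H_e\X_t)$ differs from $d(\Phi_r\X_1,\Y_r)$ by at most $w_e$. Consequently $d(\Phi_r\X_1,\Y_r)$, and $d(\Pi_t\X_1,\X_t)$ for $t\geq2$, are bounded by the weight of the tree path from transmitter $1$. By \eqref{eq:tree}, this path has at most three edges for a receiver and two for a transmitter, and its inner vertices have indices in $[1\!:\!3]$. If $T_j$ belongs to the edge $e$, we obtain
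\[
\E\,d(T_j\X_1,\X_1)=\E\,d(H_e\Pi_t\X_1,\Phi_r\X_1)\leq24(g_r+g_t).
\]
Since $N\geq|\sE|/6$ and $\avg_e(g_r+g_t)\leq6\Gamma/K$, it follows that
\begin{equation}\label{eq:cycles}
\avg_j\E\,d(T_j\X_1,\X_1)\leq C\Gamma/K,\qquad\E\,d(\Phi_1\X_1,\Y_1)\leq C\Gamma/K .
\end{equation}

Next we replace $\X_1$ by a Gaussian. For every block rotation $\Theta$, the matrix $\Theta T_j$ has the law of $T_j$, because this is true of the independent factor $H_e$. Averaging
\[
\kappa(\Theta\X_1,\X_1)\leq d(\Theta\X_1,\Theta T_j\X_1)+d(\Theta T_j\X_1,\X_1)
\]
therefore gives $\delta(\X_1)\leq C\Gamma/K$. Lemma~\ref{lem:inverse} provides a Gaussian $\G$ with independent blocks and $d(\X_1,\G)\leq C\Gamma/K+O(n)$.

Finally, consider the direct link of user $1$. The matrix $D\triangleq\Phi_1^{-1}H_{1,1}$ satisfies $\E\langle D\rangle=O(n)$. By Lemma~\ref{lem:rules}(b) and (a),
\[
b_1\leq\E\,\kappa(H_{1,1}\X_1,\Y_1)\leq\E\,\kappa(D\X_1,\X_1)+\E\,d(\Phi_1\X_1,\Y_1).
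\]
We pass from $\X_1$ to $\G$ by \eqref{eq:transfer}, apply \eqref{eq:G1}, pass back by \eqref{eq:transfer}, and use \eqref{eq:cycles}. The result is
\[
F/2-\Gamma/K\leq b_1\leq CL^{1/N}\,\Gamma/K+O(n).
\]
Hence $\Gamma\geq\frac c2KL^{-1/N}F-O(n)$. Since $\sum_rb_r=KF/2-\Gamma$, the proposition follows.

\section{Proof of Proposition \ref{pro:small}}\label{sec:small}

Far from $K/2$, the preceding argument no longer controls the individual inputs. We therefore apply Lemma~\ref{lem:inverse} to sums of interferers. In this section, $F\triangleq nL\log\rho$ and $p\triangleq\lfloor\log_2(K-1)\rfloor$, and $a\lesssim b$ means $a\leq Cb+O(n)$.

\emph{Gaussian interference}: Fix $r$. Let $f(k)$ be the mean of $\E\,h(\U_{r,\sS})$ over the $k$-subsets $\sS$ of $[1\!:\!K]\setminus\{r\}$. The function $f$ is nondecreasing, so by \eqref{eq:range} some $k\in\{1,2,4,\dots,2^{p-1}\}$ has $f(2k)-f(k)\lesssim F/p$. Draw two disjoint $k$-subsets $\sS,\sS'$ uniformly. Then $\E\,d(\U_{r,\sS},\U_{r,\sS'})$ has mean $2(f(2k)-f(k))$. The quantity
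\[
\frac1K\sum_{t\notin\sS\cup\{r\}}\E\,\kappa(H_{r,t}\X_t,\U_{r,\sS})
\]
and its analogue for $\sS'$ have mean at most $f(k+1)-f(k)$. Fix $\sS,\sS'$ for which all three quantities are $\lesssim F/p$.

Freezing the fading in $\U_{r,\sS'}$ at a suitable value gives a vector $\Y$ with $\E\,d(\U_{r,\sS},\Y)\lesssim F/p$. As in Section~\ref{sec:gap}, invariance of the fading under block rotations yields $\delta(\Y)\lesssim F/p$. By Lemma~\ref{lem:inverse}, there is a Gaussian $\J_r$ with independent blocks whose expected distances to $\U_{r,\sS}$ and $\U_{r,\sS'}$ are $\lesssim F/p$.

Let $\lambda_i$ be the eigenvalues of its covariance. Both $\E\,\kappa(\W,\U_{r,\sS})$ and $\E\,\kappa(\U_{r,\sS},\sqrt\rho\,\W)$ are $O(n)$, so
\[
\sum_i\log(1+1/\lambda_i)+\sum_i\log(1+\lambda_i/\rho)=\kappa(\W,\J_r)+\kappa(\J_r,\sqrt\rho\,\W)\lesssim F/p .
\]
Replacing each $\lambda_i$ by the nearest $\lambda_i'\in[1,\rho]$ keeps the blocks independent and moves $\J_r$ by at most $\sum_i(\log4+|\log(\lambda_i/\lambda_i')|)\lesssim F/p$. We may thus assume that the covariance lies between $I$ and $\rho I$. Every $t$ lies outside $\sS$ or outside $\sS'$, so Lemma~\ref{lem:rules} gives
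\begin{equation}\label{eq:J}
\avg_{t:\,t\neq r}\E\,\kappa(H_{r,t}\X_t,\J_r)\lesssim F/p,\qquad b_r-\E\,\kappa(H_{r,r}\X_r,\J_r)\lesssim F/p .
\end{equation}

\emph{Gaussian inputs}: Fix $t$, and put $\eta_t\triangleq\avg_{r:\,r\neq t}\E\,\kappa(H_{r,t}\X_t,\J_r)$ and $q\triangleq\lceil\sqrt p\,\rceil$. For $i\in[1\!:\!q]$, independently draw a uniform $r_i\neq t$ and a copy $H_i$ of $H_{r_i,t}$. Given these, let $\N_0,\dots,\N_q$ be independent, with $\N_0$ distributed as $\sqrt\rho\,\W$ and $\N_i$ as $H_i^{-1}\J_{r_i}$. Let $\Xi_j$ be the sum of the inverse covariances of $\N_0,\dots,\N_j$, and let $\V^{(j)}\sim\mathcal{CN}(0,\Xi_j^{-1})$.

The average of $\X_t-\N_0,\dots,\X_t-\N_j$, weighted by these inverse covariances, is $\X_t-\V^{(j)}$. Data processing and Lemma~\ref{lem:rules}(c) thus give $\E\,\kappa(\X_t,\V^{(j)})\leq q\eta_t+O(n)$. Moreover,
\[
\avg_{r:\,r\neq t}\E\,\kappa(H_{r,t}\V^{(j)},\J_r)=\E\,\kappa(\V^{(j)},\N_{j+1})=\E\log\det\Xi_{j+1}-\E\log\det\Xi_j .
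\]
These terms sum over $0\leq j<q$ to at most $F+O(n)$, since $\Xi_0=I/\rho$ and $\Xi_q\leq I+\sum_iH_i^\herm H_i$. Choosing $j$ and the draws suitably, we obtain a Gaussian $\V_t$ with independent blocks and covariance at most $\rho I$ such that
\begin{equation}\label{eq:V}
\kappa(\X_t,\V_t)+\avg_{r:\,r\neq t}\E\,\kappa(H_{r,t}\V_t,\J_r)\leq q\eta_t+F/q+O(n).
\end{equation}
By \eqref{eq:J}, the mean of the right-hand side over $t$ is $\lesssim F/\sqrt p$.

\emph{Conclusion}: By Lemma~\ref{lem:rules}(a), $\kappa(H_{t,t}\X_t,\J_t)\leq\kappa(\X_t,\V_t)+\kappa(H_{t,t}\V_t,\J_t)$. Combining this with \eqref{eq:J}, \eqref{eq:V}, and \eqref{eq:G2} for $\theta=1/\lceil p^{1/4}\rceil$ yields
\[
\avg_tb_t\lesssim(\beta+p^{-1/4})F .
\]
Since $\beta\leq C(K^{-1/2}+\sqrt{(\log L)/N})$ and $p\geq c\log K$, the proposition follows.

\section*{Appendix A:\, Proof of Lemma \ref{lem:inverse} for One Block}

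We first reduce $\delta$ geometrically at a proportional cost, and then treat bounded $\delta$.

\begin{lemma}\label{lem:descent}
For every regular $\X\in\IC^L$ there is a regular $\Y\in\IC^L$ with $\delta(\Y)\leq\delta(\X)/4+9L$ and $d(\X,\Y)\leq C\delta(\X)$.
\end{lemma}

\begin{IEEEproof}
Write $\delta=\delta(\X)$, and let $\X^a$ be a stack of $a$ independent copies of $\X$.

\emph{Step 1 (dense matrices have subquadratic cost)}: For $A\in\IC^{b\times a}$, put $\gamma(A)\triangleq\kappa((A\otimes I_L)\X^a,\X^b)$. By Lemma~\ref{lem:rules},
\[
\gamma(BA)\leq\gamma(A)+\gamma(B),\qquad\gamma(A\oplus B)=\gamma(A)+\gamma(B).
\]
If all entries of $A$ have modulus at most $2$, then (b), (c), and \eqref{eq:scalars} bound $\gamma(A)$ by $4\delta$ times the number of nonzero entries. Let $\gamma_m$ be the supremum of $\gamma$ over the $m\times m$ matrices with entries of modulus at most $1$. In particular, $\gamma_m\leq4m^2\delta$.

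Let $A$ be such a matrix of size $2m$, divided into four blocks. Strassen's formulas \cite{Strassen} multiply $A$ with two vectors using seven block-vector products. In matrix form they read
\[
A\oplus A=B'(A_1\oplus\dots\oplus A_7)B .
\]
Here each $2A_i$ is a block of $A$ or a sum or difference of two blocks, $B$ has $12m$ nonzero entries $\pm1$, and $B'$ has $12m$ nonzero entries $\pm2$. Hence $2\gamma_{2m}\leq7\gamma_m+96m\delta$. So $\gamma_m+32m\delta$ grows by a factor of at most $7/2$ when $m$ is doubled, and
\begin{equation}\label{eq:strassen}
\gamma_m\leq36\,(7/8)^km^2\delta\qquad\text{for }m=2^k .
\end{equation}
We fix $k=80$.

\emph{Step 2 (two nearly independent combinations)}: Let $U$ be an independent Haar-distributed $m\times m$ unitary matrix and $(\V_1,\dots,\V_m)=(U\otimes I_L)\X^m$. Put $\Omega_j\triangleq(U,\V_1,\dots,\V_{j-1})$ and $h_j\triangleq h(\V_j|\Omega_j)$. Invariance of the Haar measure gives
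\begin{equation}\label{eq:haar}
h(a\V_j+b\V_{j+1}|\Omega_j)=h_j\qquad\text{whenever }|a|^2+|b|^2=1 .
\end{equation}
Thus $h_j$ is nonincreasing, and $h(\V_j|\Omega_j,\V_{j+1})=h_{j+1}$. Also,
\[
\sum_{i\leq m}h_i=m\,h(\X),\qquad\sum_{i\leq j}h_i\leq j\,h(\X)+\gamma_m .
\]
The inequality follows by subtracting an independent $\X^j$ from $(\V_1,\dots,\V_j)$ and padding the first $j$ rows of $U$ with zero rows. Hence $h_{m/4}\leq h(\X)+4\gamma_m/m$ and $h_{3m/4}\geq h(\X)-4\gamma_m/m$. By \eqref{eq:strassen}, some $j$ with $m/4\leq j<3m/4$ satisfies
\begin{equation}\label{eq:eps}
\epsilon\triangleq h_j-h_{j+1}\leq16\gamma_m/m^2\leq\delta/72,\qquad h_{j+1}\geq h(\X)-16m\delta .
\end{equation}

\emph{Step 3 (conditioning)}: Let $\Omega\triangleq(\Omega_j,\V_{j+1})$, and let $\Y_\omega$ have the law of $\V_j$ given $\Omega=\omega$. As in the entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao,GGMT}, take two copies $\V',\V''$ of $\V_j$ that are conditionally independent given $\Omega$. Fix $|\lambda|=1$ and put $\rS\triangleq\V'-\lambda\V''$. With all entropies conditioned on $\Omega_j$, submodularity gives
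\[
h(\rS)+h(\rS,\V'',\V''+\V_{j+1})\leq h(\rS,\V'')+h(\rS,\V''+\V_{j+1}).
\]
Volume-preserving changes of variables and \eqref{eq:haar} show that
\begin{align*}
h(\rS,\V'',\V''+\V_{j+1})&=h(\V',\V'',\V_{j+1})=3h_j-2\epsilon,\\
h(\rS,\V'')&=h(\V',\V'')\leq2h_j,\\
h(\rS,\V''+\V_{j+1})&=h(\V'+\lambda\V_{j+1},\V''+\V_{j+1})\leq2h_j+2L\log2 .
\end{align*}
Therefore $\E\,\kappa(\lambda\Y_\Omega,\Y_\Omega)=h(\rS|\Omega)-h_{j+1}\leq3\epsilon+2L\log2$.

For any regular $\Y$ and $|\mu|=1$, we have $\kappa(\lambda\Y,\Y)\leq\kappa(\mu\Y,\Y)+\kappa(\lambda\mu^{-1}\Y,\Y)$. So $\delta(\Y)$ is at most twice the mean of $\kappa(\mu\Y,\Y)$ over the unit circle, and
\[
\E\,\delta(\Y_\Omega)\leq6\epsilon+4L\log2\leq\delta/12+3L .
\]
For an independent copy $\X'$ of $\X$, Step 1 gives $h(\X'-\V_j|U)\leq h(\X)+4m\delta$. With \eqref{eq:eps}, this yields $\E\,d(\Y_\Omega,\X)\leq24m\delta$. By Markov's inequality, there is a regular $\Y_\omega$ for which both quantities are at most three times these bounds. As $m$ is a universal constant, this proves the lemma.
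\end{IEEEproof}

\begin{lemma}\label{lem:bounded}
If $\X\in\IC^L$ is regular and $\delta(\X)\leq36L$, then $d(\X,\G)\leq C_L$ for some Gaussian $\G$.
\end{lemma}

\begin{IEEEproof}
Here $O(1)$ depends only on $L$. Rescale so that $h(\X)=0$. Let $\X_\sB$ denote $\X$ conditioned on $\X\in\sB$. Lemma~\ref{lem:rules}(d), applied to the indicator of $\sB$, gives
\begin{equation}\label{eq:event}
d(\X_\sB,\X)\leq\frac{2\delta(\X)+\log2}{\Pr\{\X\in\sB\}} .
\end{equation}
If $\sB$ is the set where the density of $\X$ exceeds $b$, then $h(\X_\sB)\leq-\log b$. By \eqref{eq:event}, this set has probability less than $1/2$ for a suitable $b=O(1)$. Conditioning on its complement moves $\X$ by $O(1)$. We may therefore assume that the density, $|h(\X)|$, and $\delta(\X)$ are all $O(1)$.

We now use a collision estimate. Let $\s\sim\mathcal{CN}(0,I_{L+2})$ and $\rS\triangleq\sum_{i=1}^{L+2}\s_i\X_i$, with independent copies $\X_i$ of $\X$. By Lemma~\ref{lem:rules}(b) and \eqref{eq:scalars},
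\[
h(\rS|\s)\leq h(\X)+\sum_i\E\,\kappa(\s_i\X,\X)=O(1).
\]
Let $f_s$ be the density of $\rS$ given $\s=s$, and let $\Delta\in\IC^{L\times(L+2)}$ have independent columns distributed as $\X_1-\X_2$. Jensen's inequality and Plancherel's theorem give
\[
\mathrm e^{-h(\rS|\s)}\leq\E\int f_{\s}^2=\pi^{-2L}\int_{\IC^L}\E\,\mathrm e^{-\|\Delta^\herm\xi\|^2}d\xi=\pi^{-L}\,\E\frac1{\det(\Delta\Delta^\herm)} .
\]
If $M$ is the $L\times L$ submatrix of $\Delta$ with the largest $|\det M|$, then $\det(\Delta\Delta^\herm)\geq|\det M|^2$. By Cramer's rule, the other two columns lie in $M\mathbb D^L$, where $\mathbb D$ is the closed unit disc. With $q(M)\triangleq\Pr\{\X_1-\X_2\in M\mathbb D^L\}$, we conclude that
\[
\E\frac1{\det(\Delta\Delta^\herm)}\leq\binom{L+2}2\sup_{M\text{ invertible}}\frac{q(M)^2}{|\det M|^2}.
\]
Hence some invertible $M$ has $|\det M|^2\leq O(1)\,q(M)^2$. The bound on the density gives $q(M)\leq O(1)\,|\det M|^2$. So $|\det M|$ and $1/q(M)$ are both $O(1)$.

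Some translate $\sB$ of $M\mathbb D^L$ has probability at least $q(M)$. By \eqref{eq:event}, $d(\X_\sB,\X)$ and $|h(\X_\sB)|$ are $O(1)$. Put $\G\triangleq M\W$. The maximum-entropy bound gives $h(\X_\sB-\G)\leq h(\G)+L\log2$, and thus $d(\X_\sB,\G)\leq h(\G)-h(\X_\sB)+2L\log2\leq O(1)$.
\end{IEEEproof}

As long as $\delta>36L$, Lemma~\ref{lem:descent} at least halves $\delta$. After finitely many steps, whose distances sum to at most $2C\delta(\X)$, Lemma~\ref{lem:bounded} applies. This proves Lemma~\ref{lem:inverse} for $n=1$.

\section*{Appendix B:\, Proof of Lemma \ref{lem:inverse} for Many Blocks}

Let $n=3k$ and $\delta=\delta(\X)$. It suffices to find a regular $\tilde\X$ with independent blocks and $d(\X,\tilde\X)\leq C\delta$. Indeed, Lemma~\ref{lem:rules}(c) and \eqref{eq:transfer} then give $\sum_i\delta(\tilde\X_i)=\delta(\tilde\X)\leq C\delta$, and Appendix A applies to each block.

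We need two observations. First, let $\X_\sS$ collect the blocks with indices in $\sS$, and let $P_\sS$ set all other blocks to zero. By \eqref{eq:scalars},
\begin{equation}\label{eq:cut}
4\delta\geq\kappa(P_\sS\X,\X)=h(\X_\sS-\X'_\sS|\X_{\sS^c})-h(\X_\sS|\X_{\sS^c})\geq I(\X_\sS;\X_{\sS^c}).
\end{equation}
Second, split a regular $\Y$ into parts $\Y_i$. Let $\Y^\otimes$ have the product of their laws, and let $\tau\triangleq\sum_ih(\Y_i)-h(\Y)$ be their total correlation. For an independent copy $\Y'$, the pairs $(\Y_i,\Y_i')$ have total correlation $2\tau$. By data processing,
\[
h(\Y-\Y^\otimes)\leq\sum_ih(\Y_i-\Y_i')\leq h(\Y-\Y')+2\tau ,
\]
and therefore
\begin{equation}\label{eq:product}
d(\Y,\Y^\otimes)\leq d(\Y,\Y)+3\tau .
\end{equation}

We make the total correlation small by conditioning on random blocks, a device familiar from \cite{Montanari}. Partition $[1\!:\!n]$ uniformly into sets $\sS_1,\sS_2,\sS_3$ of size $k$, with indices taken modulo $3$, and put
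\[
\tau_i\triangleq\sum_{j\in\sS_i}h(\X_j|\X_{\sS_{i-1}})-h(\X_{\sS_i}|\X_{\sS_{i-1}}).
\]
Let $u(l)$ be the mean of $h(\X_j|\X_\sS)$ over $|\sS|=l$ and $j\notin\sS$. It is nonincreasing in $l$. By the chain rule and \eqref{eq:cut},
\[
\E\tau_i=\sum_{l=0}^{k-1}\big(u(k)-u(k+l)\big)\leq\sum_{l=0}^{k-1}\big(u(l)-u(2k+l)\big)=\E\,I(\X_{\sS_1};\X_{\sS_1^c})\leq4\delta .
\]
Fix a partition with $\sum_i\tau_i\leq12\delta$.

Let $\Y$ have three independent parts $\Y_i$ distributed as $\X_{\sS_i}$. By \eqref{eq:cut}, the three parts of $\X$ have total correlation at most $8\delta$. So \eqref{eq:product} gives $d(\X,\Y)\leq26\delta$, and $\sum_id(\Y_i,\Y_i)=d(\Y,\Y)\leq52\delta$. Let $\Y_{i,\omega}$ have the law of $\X_{\sS_i}$ given $\X_{\sS_{i-1}}=\omega$. By Lemma~\ref{lem:rules}(d) and \eqref{eq:cut}, the mean of $d(\Y_{i,\omega},\Y_i)$ is at most $d(\Y_i,\Y_i)+4\delta$. Now split $\Y_{i,\omega}$ into its blocks. By \eqref{eq:product} and the triangle inequality, the mean of $d(\Y_i,\Y_{i,\omega}^\otimes)$ is at most $3d(\Y_i,\Y_i)+12\delta+3\tau_i$. Choose $\omega_i$ meeting this bound, and let $\tilde\X$ have the independent parts $\Y_{i,\omega_i}^\otimes$. Then $d(\X,\tilde\X)\leq254\delta$, as required.

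\section*{Appendix C:\, Proof of Lemma \ref{lem:gauss}}

We prove the inequalities first for subspaces of $\IC^L\otimes\IC^m$, where the second factor will represent power levels. A diagonal matrix $H$ acts on this space as $H\otimes I_m$. The $m\times m$ blocks of an operator $P$ are denoted by $P_{\ell\ell'}$. For subspaces, put $\nu(\sV,\sJ)\triangleq\dim(\sV+\sJ)-\dim\sJ$.

The following lemma lets us replace a generic channel by one of our choice. The rescaling in its proof is the norm minimization of Kempf and Ness \cite{KN}.

\begin{lemma}\label{lem:special}
Fix a finite set of labels and two finite lists $(a_e,b_e)_e$ and $(a'_i,b'_i)_i$ of pairs of labels. For a.a.\ tuples $(H_e)$ of diagonal matrices, the following holds. For all $m$, all subspaces $\sV_a\subseteq\IC^L\otimes\IC^m$, and all diagonal matrices $D_i$ and $H_e^\circ$, there are orthogonal projectors $P_a$, $A_i\leq P_{a'_i}$, and $B_i\leq I-P_{b'_i}$ such that
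\begin{gather}
\rank\big((I-P_{b_e})H_e^\circ P_{a_e}\big)\leq\nu(H_e\sV_{a_e},\sV_{b_e}),\qquad\rank A_i=\rank B_i=\nu(D_i\sV_{a'_i},\sV_{b'_i}),\label{eq:ranks}\\
\sum_i(A_i)_{\ell\ell}=\sum_i(B_i)_{\ell\ell}\quad\text{for all }\ell .\label{eq:balance}
\end{gather}
\end{lemma}

\begin{IEEEproof}
Prescribe $m$, the dimensions of the $\sV_a$, and the values of $\nu$ in \eqref{eq:ranks}. The tuples $(H_e)$ for which some $\sV_a$ and $D_i$ realize these data form a constructible set, by Chevalley's theorem. Such a set is either null or dense. We discard the countably many null sets. Then the given data are also realized by a sequence of tuples converging to $(H_e^\circ)$.

Consider one member of this sequence, with its subspaces and its matrices $D_i$. Choose matrices $M_i$ and $M_i'$ with $\nu(D_i\sV_{a'_i},\sV_{b'_i})$ columns each, lying in $\sV_{a'_i}$ and $\sV_{b'_i}^\perp$ respectively, such that $M_i'^\herm D_iM_i=I$. An invertible block-diagonal $g$ commutes with all $H_e$ and $D_i$, so the subspaces $g\sV_a$ realize the same data. Let $P_a$, $A_i$, and $B_i$ project onto $g\sV_a$ and onto the column spaces of $gM_i$ and $g^{-\herm}M_i'$. Then $A_i\leq P_{a'_i}$ and $B_i\leq I-P_{b'_i}$. Define
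\[
\phi(g)\triangleq\sum_i\Big(\log\det(M_i^\herm g^\herm gM_i)+\log\det(M_i'^\herm g^{-1}g^{-\herm}M_i')\Big).
\]
Since $(g^{-\herm}M_i')^\herm D_i(gM_i)=I$, the Cauchy--Schwarz inequality for Gram determinants shows that $\phi$ is bounded below.

For Hermitian block-diagonal $\xi$, the function $s\mapsto\phi(\mathrm e^{s\xi}g)$ has derivative $2\tr\big(\xi\sum_i(A_i-B_i)\big)$ at zero. By the Cauchy--Binet formula, each of its terms is the logarithm of a nonnegative combination of exponentials $\mathrm e^{sx}$ with $|x|\leq2Lm\|\xi\|$. So its second derivative is bounded by a multiple of $\|\xi\|^2$, uniformly in $g$ and $s$. If the error in \eqref{eq:balance} were bounded away from zero over all $g$, gradient steps of fixed length would drive $\phi$ to $-\infty$. Hence we can make this error tend to zero along the sequence. A subsequence of the projectors converges. Their ranks are preserved in the limit, and the first rank in \eqref{eq:ranks} cannot increase.
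\end{IEEEproof}

\begin{lemma}\label{lem:subspace}
For a.a.\ tuples $(T_j)$ and $(H_e)$, the following hold for all $m$, all subspaces of $\IC^L\otimes\IC^m$, all diagonal $D,D_t$, and all $\theta>0$:
\begin{align}
\nu(D\sV,\sV)&\leq8L^{1/N}\avg_j\nu(T_j\sV,\sV),\label{eq:S1}\\
\avg_t\nu(D_t\sV_t,\sJ_t)&\leq(\beta+\theta)Lm+\frac1\theta\avg_e\nu(H_e\sV_t,\sJ_r).\label{eq:S2}
\end{align}
\end{lemma}

\begin{IEEEproof}
For \eqref{eq:S1}, define $a\in(0,1)$ by $(1+a)/(1-a)=8L^{1/N}$, and let
\[
\psi(\varphi)\triangleq\sum_{k\geq1}\frac{a^k}k(1-\cos k\varphi)=\log\frac{|1-a\mathrm e^{\mathrm i\varphi}|}{1-a}.
\]
The mean of $\mathrm e^{-2\psi}$ over the circle is $(1-a)/(1+a)$. Hence $N$ independent uniform angles satisfy $\sum_j\psi(\varphi_j)<N$ with probability at most $(\mathrm e^2/8)^N/L<1/L$. We can therefore choose $L$ points $(\varphi_{1\ell},\dots,\varphi_{N\ell})$ one after another so that
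\begin{equation}\label{eq:separated}
\sum_j\psi(\varphi_{j\ell}-\varphi_{j\ell'})\geq N\qquad\text{for }\ell\neq\ell' .
\end{equation}

Apply Lemma~\ref{lem:special} with a single label and $T_j^\circ=\diag(\mathrm e^{\mathrm i\varphi_{j1}},\dots,\mathrm e^{\mathrm i\varphi_{jL}})$ to obtain $P$, $A$, and $B$. The rank of $(I-P)MP$ is subadditive under products of matrices $M$. Since $T_j^\circ$ is unitary, it follows that
\[
\sum_{\ell,\ell'}\|P_{\ell\ell'}\|_F^2\big(1-\cos k(\varphi_{j\ell}-\varphi_{j\ell'})\big)=\|(I-P)(T_j^\circ)^kP\|_F^2\leq k\,\nu(T_j\sV,\sV).
\]
Multiply by $a^k/k$, sum over $k$ and $j$, and use \eqref{eq:separated} and $a/(1-a)\leq4L^{1/N}$. This gives
\[
\sum_\ell\tr(P_{\ell\ell}-P_{\ell\ell}^2)=\sum_{\ell\neq\ell'}\|P_{\ell\ell'}\|_F^2\leq4L^{1/N}\avg_j\nu(T_j\sV,\sV).
\]
By \eqref{eq:balance}, $A_{\ell\ell}=B_{\ell\ell}$ is dominated by both $P_{\ell\ell}$ and $I-P_{\ell\ell}$. On a unit eigenvector of $P_{\ell\ell}$ with eigenvalue $x$, its quadratic form is thus at most $\min\{x,1-x\}\leq2x(1-x)$. Hence $\nu(D\sV,\sV)=\tr A\leq2\sum_\ell\tr(P_{\ell\ell}-P_{\ell\ell}^2)$, which proves \eqref{eq:S1}.

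For \eqref{eq:S2}, take $H_e^\circ=\diag(z_{e1},\dots,z_{eL})$ with signs $z_{e\ell}=\pm1$. Let $M^{\ell\ell'}$ be the $K\times K$ matrix with zero diagonal and off-diagonal entries $\avg_qz_{(r,t,q)\ell}\,z_{(r,t,q)\ell'}$. For independent uniform signs, $\ell\neq\ell'$, and real unit vectors $x,y$, Hoeffding's inequality gives $\Pr\{x^{\mathrm T}M^{\ell\ell'}y>s\}\leq\mathrm e^{-Qs^2/2}$. The norm is at most twice the maximum of this form over a $1/4$-net of at most $9^K$ points. A union bound with $s^2=9(K+\log L)/Q$ thus yields signs with $\|M^{\ell\ell'}\|\leq\beta K$ for all $\ell\neq\ell'$. The matrices $M^{\ell\ell}$ differ from the all-ones matrix by $I$, whose norm is also at most $\beta K$.

Apply Lemma~\ref{lem:special} to the $2K$ subspaces $\sV_t,\sJ_r$. Put $v\triangleq\sum_t\nu(D_t\sV_t,\sJ_t)$, so that $v=\sum_t\|A_t\|_F^2=\sum_r\|B_r\|_F^2$. Let $S_\ell$ be the common value in \eqref{eq:balance}, so that $\sum_\ell\tr S_\ell=v$. By \eqref{eq:ranks} and the Cauchy--Schwarz inequality,
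\begin{align*}
\frac1Q\sum_e\nu(H_e\sV_t,\sJ_r)&\geq\frac1Q\sum_e\|B_rH_e^\circ A_t\|_F^2=\sum_{\ell,\ell'}\sum_{r,t}M^{\ell\ell'}_{rt}\tr\big((B_r)_{\ell'\ell}(A_t)_{\ell\ell'}\big)\\
&\geq\sum_\ell\tr S_\ell^2-\beta Kv\geq\frac{v^2}{Lm}-\beta Kv .
\end{align*}
With $\alpha\triangleq v/(KLm)$ and $\sigma\triangleq\avg_e\nu(H_e\sV_t,\sJ_r)/(Lm)$, this implies $\alpha^2\leq\beta\alpha+\sigma$. Hence $\alpha\leq\beta+\sqrt\sigma\leq\beta+\theta+\sigma/\theta$.
\end{IEEEproof}

It remains to pass from subspaces to Gaussians. For $\G=M\W$, $\G'=M'\W$, and $\tilde D\triangleq M'^{-1}DM$, we have
\begin{equation}\label{eq:minors}
\kappa(D\G,\G')=\log\det(I+\tilde D\tilde D^\herm)=\log\sum|\mu|^2,
\end{equation}
where $\mu$ runs through all minors of $\tilde D$, including the empty minor $1$. Each minor is affine in each $D_{\ell\ell}$, because that entry multiplies a matrix of rank one. Interpolating at $0$ and $1$ in every entry gives $\kappa(D\G,\G')\leq\max_{D_0}\kappa(D_0\G,\G')+\langle D\rangle$, where $D_0$ ranges over the diagonal zero-one matrices.

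So fix zero-one matrices $D,D_t$ and tuples as in Lemma~\ref{lem:subspace}. In part (i) of Lemma~\ref{lem:gauss}, replace $9L^{1/N}$ by the integer $\lceil8L^{1/N}\rceil$, which is no larger. In either part, let $\Psi$ be the left-hand side minus the right-hand side, without the terms $c_1$, $c_2$, and $\langle\cdot\rangle$. It suffices to show that $\Psi$ is bounded above. Its supremum is lower semicontinuous in the tuple, hence measurable, and the maximum over the zero-one matrices serves as $c_1$ or $c_2$.

The function $\mathrm e^\Psi$ is semialgebraic in $\sqrt\rho$ and in the matrices $M$ describing the Gaussians, and its domain is semialgebraic. Suppose that it is unbounded. By curve selection and Puiseux expansion \cite{BCR}, an unbounded positive semialgebraic function tends to infinity along a curve in its domain whose coordinates are convergent Laurent series in a real parameter $u\downarrow0$.

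Let $\sO\triangleq\IC[[u]]$, and associate with each Gaussian on this curve the module $\Lambda\triangleq M(u)\sO^L$. By the Smith normal form, the largest pole order of a minor of $M'^{-1}DM$ equals $\dim_\IC(D\Lambda+\Lambda')/\Lambda'$. Thus, for any fixed diagonal $D$, \eqref{eq:minors} gives
\[
\kappa(D\G,\G')=2\log(1/u)\,\dim_\IC\big((D\Lambda+\Lambda')/\Lambda'\big)+O(1).
\]

In part (i), choose $k$ with $u^k\sO^L\subseteq\Lambda\subseteq u^{-k}\sO^L$ and pass to the quotient $u^{-k}\sO^L/u^k\sO^L\cong\IC^L\otimes\IC^{2k}$. In part (ii), let $m\geq0$ be the pole order of $\sqrt\rho$, so that $\log\rho=2m\log(1/u)+O(1)$. The covariance constraints imply that all modules lie in $u^{-m}\sO^L$ and that those of the $\J_r$ contain $\sO^L$. We then pass to $u^{-m}\sO^L/\sO^L\cong\IC^L\otimes\IC^m$.

In both cases, the dimensions above become the values of $\nu$ for the image subspaces. By Lemma~\ref{lem:subspace}, $\Psi$ equals a nonpositive multiple of $\log(1/u)$ plus $O(1)$. This contradicts $\Psi\to\infty$ and proves Lemma~\ref{lem:gauss}.

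\end{document}
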